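\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand\FF{\mathbb{F}}
\newcommand\ad{\mathrm{ad}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lm{\lambda}
\newcommand\Gm{\Gamma}
\newcommand\sg{\sigma}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\phi}{\varphi}

\title{On the structure of finite Miyamoto groups of Majorana algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

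\begin{document}
\maketitle

\begin{abstract}
Majorana algebras are the axial algebras modelled on the Griess algebra of the Monster. We classify their finite Miyamoto groups which are transitive on the axes, up to finitely many exceptions: all the others come from wreath products $K\wr S_n$ with $|K|$ bounded by an absolute constant. Every finite Miyamoto group of a Majorana algebra is generated by subnormal subgroups of these two kinds.
\end{abstract}

\section{Introduction}

Majorana algebras were introduced by Ivanov \cite{ivanov} in order to study the Monster through a few properties of its algebra. They are real axial algebras of Monster type $(\frac14,\frac1{32})$ with a positive definite Frobenius form which satisfies Norton's inequality. Each axis $a$ gives an automorphism $\tau_a$, and a set of axes $X$ gives the \emph{Miyamoto group} $G(X)=\la\tau_a:a\in X\ra$. Closed sets of axes, their Miyamoto groups and the way these decompose were studied by Khasraw, M\textsuperscript{c}Inroy and Shpectorov \cite{kms}. The question behind this theory is which groups arise, and in particular whether the axioms really make the Monster exceptional.

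For two axes, the answer is Sakuma's theorem \cite{sakuma,ipss}. It implies that $G(X)$ is a $6$-transposition group, but the classification of $3$-transposition groups \cite{ch} has no published analogue for this class; see \cite{am} for three generators. Further results have concerned particular groups \cite{ipss,cl2,pw}, three generating axes \cite{msw}, or special shapes on $3$-transposition groups \cite{gev}. The closest precedent for a general statement is the classification of the groups generated by the $\sg$-involutions of Ising vectors in a vertex operator algebra \cite{matsuo,jly}, where the eigenvalue $\frac1{32}$ is absent; see also \cite{hs}.

In this paper, we allow all finite groups and all shapes. We do not assume the $2\A$-axiom or its relatives, nor that the algebra comes from a vertex operator algebra. Call a closed set $X$ \emph{transitive} if $G(X)$ is transitive on it.

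Let $K$ be a finite group and $n\geq4$. The conjugates in $K\wr S_n$ of a transposition of $S_n$ are the elements $k_{ij}$, for $k\in K$ and $i\neq j$, where $k_{ij}$ acts on $K\times\{1,\dots,n\}$ by swapping $(x,i)$ with $(xk,j)$. They generate a subgroup $W(K,n)$.

\begin{definition*}
A closed set of axes is of \emph{wreath type} $(K,n)$ if it can be identified with the set of all $k_{ij}$ so that each $\tau_a$ acts as conjugation by $a$, two axes with no common index have type $2\B$, and two axes with exactly one common index have type $3\C$.
\end{definition*}

If such a set generates the algebra, then its Miyamoto group is $W(K,n)$ modulo the centre. Examples with $|K|\leq2$ and arbitrarily large $n$ are given by the construction of Chen and Lam \cite{cl1} for the Weyl groups of types $A_{n-1}$ and $D_n$. Our main result says that wreath products are the only source of large examples.

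\begin{theorem*}
There is an absolute constant $C$ with the following property. Let $X$ be a finite transitive closed set of axes in a Majorana algebra. Then either $|X|\leq C$ and $|G(X)|\leq C$, or $X$ is of wreath type $(K,n)$ with $|K|\leq C$.
\end{theorem*}

So the Monster belongs to a finite list of exceptions. There is no restriction here on the number of generators, or on the soluble radical of the group. In particular, only finitely many soluble groups, and only finitely many perfect groups, are Miyamoto groups of finite transitive closed sets. Without transitivity, we have the following, which applies to every finite-dimensional Majorana algebra.

\begin{corollary*}
Let $X$ be any finite closed set of axes in a Majorana algebra. Then $X$ is a disjoint union of transitive closed sets $X_i$, each as in the theorem, such that the groups $G(X_i)$ are subnormal in $G(X)$ and generate it. Hence every non-abelian composition factor of $G(X)$ is alternating or lies in a fixed finite list, and the soluble groups $G(X)$ have bounded Fitting height.
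\end{corollary*}

The main tool is Norton's inequality, which has so far played little part in the theory; see the discussion in \cite{cr}. We show that it rules out large elementary abelian configurations of axes. The rest of the proof is group theory, and it uses the classification of finite simple groups. We do not compute $C$, list the exceptions, or decide which groups $K$ occur. Our results concern the axes and the group, and we do not claim that these determine the algebra.

The paper is organized as follows. Section \ref{sec:majorana} collects what we need about Majorana algebras. In Sections \ref{sec:commuting} and \ref{sec:affine}, we bound commuting sets and affine sets of axes, and in Section \ref{sec:nilpotent} we use this to control nilpotent subgroups. Section \ref{sec:factors} shows that a large transitive Miyamoto group has a large alternating or symmetric quotient. Finally, in Section \ref{sec:wreath}, we recognise the wreath products and prove the results above.

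\section{Majorana algebras}\label{sec:majorana}

Throughout, \emph{bounded} means bounded by an absolute constant, or by a function of the parameters named in the statement being proved. \emph{Large} means greater than a suitable constant of this kind. Standard results on finite groups, such as those on coprime action and the generalised Fitting subgroup, and the Baer--Suzuki theorem, can be found in \cite{asch}. We also use Dietzmann's lemma: a group generated by a normal set of $k$ elements of order at most $5$ has order at most $5^k$.

\subsection{Axes and closed sets}

Let $A$ be a commutative real algebra, of any dimension, with a positive definite form $(\cdot,\cdot)$ such that
\[
(uv,w)=(u,vw)\qquad\mbox{and}\qquad (u^2,v^2)\geq(uv,uv)
\]
for all $u,v,w\in A$. The second condition is \emph{Norton's inequality}. An \emph{axis} is an idempotent $a$ of length $1$ such that
\[
A=\la a\ra\oplus A_0(a)\oplus A_{1/4}(a)\oplus A_{1/32}(a),
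\]
where $A_\mu(a)$ is the $\mu$-eigenspace of $\ad_a$, and the Monster fusion law holds. This law says that the map $\tau_a$ negating $A_{1/32}(a)$ and fixing the other summands is an automorphism, that the map $\sg_a$ negating $A_{1/4}(a)$ is likewise an automorphism of the fixed subalgebra of $\tau_a$, and that $A_0(a)$ is a subalgebra. We call $A$ a \emph{Majorana algebra} if it is generated by axes. By Seress's lemma \cite{hrs,kms}, $\ad_a$ commutes with $\ad_z$ for all $z\in A_0(a)$.

For axes $a$ and $b$, we write $a^b$ for $a^{\tau_b}$. A set of axes $X$ is \emph{closed} if it is invariant under $G(X)\leq\Aut(A)$. It need not generate $A$. If $X$ is finite and closed, then $G(X)$ is finite by Dietzmann's lemma. To clear denominators, we set
\[
\la u,v\ra=256(u,v).
\]

\subsection{Norton--Sakuma algebras}

We use Sakuma's theorem in the form proved in \cite{ipss}. Two distinct axes $a_0$ and $a_1$ generate one of eight algebras, whose name $n\mathrm{L}$ is the \emph{type} of the pair. Their images under $\la\tau_{a_0},\tau_{a_1}\ra$ are $n$ axes $a_i$, indexed modulo $n$, with $a_j^{a_i}=a_{2i-j}$. In particular, $(\tau_{a_0}\tau_{a_1})^n=1$. The inner products are as follows.
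\[
\begin{array}{c||c|c|c|c|c|c|c|c}
\mbox{type}&2\A&2\B&3\A&3\C&4\A&4\B&5\A&6\A\\ \hline
\la a_0,a_1\ra&32&0&13&4&8&4&6&5
\end{array}
\]
So a closed set of axes in a finite-dimensional algebra is finite. We need the following further facts.
\begin{itemize}
\item In $2\B$, $a_0a_1=0$. In $2\A$, the \emph{third idempotent} $z=a_0+a_1-8a_0a_1$ equals $a_1^{\sg_{a_0}}$ and $a_0^{\sg_{a_1}}$, and the product is symmetric in $a_0,a_1,z$.
\item The pair $a_0,a_2$ has type $2\B$ in $4\A$, type $2\A$ in $4\B$, and type $3\A$ in $6\A$.
\item In $6\A$, the three \emph{opposite} pairs $a_i,a_{i+3}$ have type $2\A$, and they all have the same third idempotent.
\item In $3\C$ and $5\A$, we have $a_0\sum_{i\neq0}a_i=(n-1)(a_0,a_1)a_0$.
\end{itemize}
The algebra $3\A$ is described in Section \ref{sec:affine}.

A pair of axes is \emph{odd} if $n$ is odd, that is, if the two axes are conjugate under their dihedral group. We then call them \emph{odd partners} and call $\tau_{a_0}\tau_{a_1}$ a \emph{rotation}. For any two axes, the odd part of $\tau_a\tau_b$ is either trivial or a rotation. A \emph{clique} of a given type is a set of axes in which all pairs have that type.

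\subsection{Positivity}

\begin{lemma}\label{positive}
\begin{enumerate}
\item[$1.$] If $e$ is an idempotent, then $(v,ev)\geq0$ for all $v\in A$, and the eigenvalues of $\ad_e$ are at most $1$.
\item[$2.$] An axis is non-orthogonal to only boundedly many members of a $2\B$-clique.
\item[$3.$] Let $a_1,\dots,a_m$ and $b_1,\dots,b_m$ be axes and $\lm$ be an integer. If $\la a_i,a_j\ra\leq\lm$, $\la b_i,b_j\ra\leq\lm$ and $\la a_i,b_j\ra>\lm$ for all $i\neq j$, then $m\leq257$.
\item[$4.$] Let $Y$ be a finite set of axes with sum $s$, and suppose that $sy=\kappa y$ for all $y\in Y$, where $\kappa>0$. If $v\neq0$ and $yv=\mu v$ for all $y\in Y$, then $|Y|\mu\leq\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Norton's inequality gives $(v,ev)\geq(ev,ev)$, which proves part 1. Part 2 is Bessel's inequality. For part 3, the square length of $\sum a_i-\sum b_i$ is at most $2m(257-m)$. For part 4, apply part 1 to the idempotent $s/\kappa$.
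\end{proof}

\section{Commuting axes}\label{sec:commuting}

\begin{proposition}\label{commuting}
Let $a_1,\dots,a_m$ be axes, any two of which have type $2\A$ or $2\B$, and let $c$ be an axis. Then the number of distinct axes $c^{a_i}$ is bounded.
\end{proposition}

\begin{proof}
Suppose that the $c^{a_i}$ are distinct and $m$ is large. At most one $a_i$ is orthogonal to $c$, so by Ramsey's theorem and Lemma \ref{positive}(2) we may assume that the $a_i$ form a $2\A$-clique. Let $z_{ij}$ be the third idempotent of $a_i,a_j$, and write $\tau_i$ and $\sg_i$ for the maps belonging to $a_i$.

The involutions $\tau_i$ and $\tau_j$ commute. Their common eigenspace with $\tau_i=1$ and $\tau_j=-1$ is invariant under $\sg_i$, and so $z_{ij}=a_j^{\sg_i}$ acts on it as $\frac1{32}$. By symmetry, $z_{ij}$ acts as $\frac1{32}$ on the whole $(-1)$-eigenspace of $\tau_i\tau_j$. The component of $c$ in this space has square length $\frac12(1-(c^{a_i},c^{a_j}))\geq\frac7{16}$. By Lemma \ref{positive}(1),
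\begin{equation}\label{third}
(z_{ij},c)=(c,z_{ij}c)\geq\tfrac7{512}.
\end{equation}

In the subalgebra fixed by all the $\tau_i$, the $a_i$ are axes of Jordan type $\frac14$. By \cite{hrs}, their images under the group generated by the $\sg_i$ form a Fischer space. Its lines are the triples from the subalgebras $2\A$, non-collinear points annihilate each other, and two intersecting lines generate either a dual affine plane of order $2$ or an affine plane of order $3$. The value $(z_{ij},a_k)$ is symmetric in $i,j,k$. By Ramsey's theorem, we may assume that it is always $0$, or always $\frac18$.

In the first case, $z_{12},z_{34},\dots$ are orthonormal, and \eqref{third} contradicts Bessel's inequality.

In the second case, $a_1,a_2,a_3$ generate an affine plane $Y$. Let $e$ be the mean of $a_4,\dots,a_m$. For $i\leq3$, the vector $e^{\sg_i}$ is the mean of the $z_{ik}$, and so $e^{\sg_i}-e$ has square length $O(1/m)$. Hence $(y,e)=\frac18+O(m^{-1/2})$ for each of the nine points $y\in Y$. It follows that some $a=a_k\notin Y$ is collinear with every point of $Y$.

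The group $\la\sg_1,\sg_2,\sg_3\ra$ is a quotient of $H=3^{1+2}{:}2$, and the nine involutions of $H$ act as the $\sg_y$, for $y\in Y$. Let $\epsilon$ be the sign character of $H$ and $v=\sum_{h\in H}\epsilon(h)a^h$. Each of the $24$ non-central elements $h$ of $3^{1+2}$ is a product $\sg_y\sg_{y'}$. Since $a,y,y'$ generate an affine plane, $(a^h,a)\geq\frac18$. Each of the $27$ elements outside $3^{1+2}$ has an involution as its cube, so it moves $a$. Therefore $(v,a)\geq1+\frac{24}8-\frac{27}8>0$ and $v\neq0$. Every $\sg_y$ negates $v$, that is, $yv=\frac14v$. Lemma \ref{positive}(4), with $\kappa=2$, gives $\frac94\leq2$, a contradiction.
\end{proof}

\section{Affine sets of axes}\label{sec:affine}

\begin{definition}
Let $p\in\{3,5\}$. An \emph{affine set} of dimension $d$ over $\FF_p$ is a set of distinct axes $a_u$, for $u\in\FF_p^d$, such that $a_u^{a_w}=a_{2w-u}$ for all $u,w$.
\end{definition}

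Note that all translations of an affine set are induced by automorphisms of $A$. The aim of this section is the following.

\begin{proposition}\label{affine}
The dimension of an affine set is bounded.
\end{proposition}

The difficult case is where all lines have type $3\A$, and we prepare for it first. In the rest of this section, we use the product $u\circ v=64uv$, and $|v|^2$ means $\la v,v\ra$. If $Q_a$ is the projection onto $A_{1/4}(a)$, then
\begin{equation}\label{adjoint}
a\circ v=\tfrac14\la a,v\ra a+16Q_av+v-v^{\tau_a}.
\end{equation}

\subsection{Lines of type $3\A$}

The algebra $A_P$ generated by a line $P=\{a,b,c\}$ of type $3\A$ has basis $a,b,c,U$, where $U=U_P$ is $\frac{135}{32}$ times the usual fourth idempotent. By \cite{ipss},
\begin{gather*}
a\circ b=4a+4b+2c-U,\qquad a\circ U=60a-30b-30c+10U,\\
U\circ U=270U,\qquad \la a,U\ra=270,\qquad \la U,U\ra=7290.
\end{gather*}
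Set
\[
s_P(a)=b+c,\qquad f_P(a)=\tfrac34a+3s_P(a)-U.
\]
Then $f_P(a)=16Q_ab$ spans the $\frac14$-eigenspace of $a$ in $A_P$, and $|f_P(a)|^2=8748$.

Let $e=a+b+c$, and let $S$ and $R$ be the operators $v\mapsto e\circ v$ and $v\mapsto U\circ v$. Let $W$ be the space of vectors in $A_P^\perp$ which are fixed by $\la\tau_a,\tau_b\ra\cong S_3$. It is invariant under $S$ and $R$.

\begin{lemma}\label{line}
\begin{enumerate}
\item[$1.$] The space $W$ is the orthogonal sum of common eigenspaces of $(S,R)$, with eigenvalues among $(0,0)$, $(12,54)$, $(30,0)$ and $(48,108)$.
\item[$2.$] Let $\eta$ lie in the last of these. Then $\eta\in A_{1/4}(x)$ for all $x\in P$, and $\la\eta,g\circ g'\ra=0$ for all $g\in A_{1/4}(a)$ and $g'\in A_{1/4}(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q=Q_a$, $f=f_P(a)$ and $E=A_{1/4}(a)\cap A_P^\perp$. Let $\pi$ be the averaging projection for $\la\tau_a,\tau_b\ra$, so that $S=48\pi Q$ on $W$. Let $T$ be the restriction of $Q\tau_b$ to $E$. The fusion law gives
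\begin{equation}\label{fusion}
\la g,v\circ w\ra=\la g,Qv\circ w\ra+\la g,v\circ Qw\ra
\end{equation}
for $g\in A_{1/4}(a)$ and $\tau_a$-fixed vectors $v,w$ orthogonal to $a$.

The vector $5e+U-\frac{105}{16}a$ lies in $A_0(a)$. By Seress's lemma, $L=5S+R$ commutes with $\ad_a$, and similarly with $\ad_b$ and $\ad_c$. So it commutes with $Q$ and $S$. Since $f=8e-(5e+U)-\frac94a$, multiplication by $f$ acts as $8S-L-36Q$ on the $\tau_a$-fixed vectors in $A_P^\perp$.

For $g\in E$, equation \eqref{adjoint} gives $QSg=(18-2T+32T^2)g$. As $Q(f\circ g)=0$, we get $Lg=(108-16T+256T^2)g$. For $v\in W$, we have $QSv=16(1+2T)Qv$, and hence $Q(4L-S^2+34S-720)v=0$. Applying $\pi$, we obtain the first of the following identities on $W$:
\[
S\bigl(4R-(S-24)(S-30)\bigr)=0,\qquad R(S-24)=3S(S-30).
\]
The second is \eqref{fusion} for $g=f$ and $v,w\in W$, which reads $8S-L-\frac34S=\frac1{24}S(8S-L-36)$. Together they give $S(S-12)(S-30)(S-48)=0$, and part 1 follows.

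Since $S\eta=48\eta$, we have $\pi Q\eta=\eta$, and so $Q\eta=\eta$. Also, $f\circ\eta=(12+96-108)\eta=0$. We may therefore assume that $g\in E$ and $g'=h^{\tau_c}$ with $h\in E$. As $\la\eta,g\circ h\ra=0$ and $\tau_a$ fixes $\eta$, $g$ and $h$, we have $2\la\eta,g\circ g'\ra=3\mu$, where
\[
\mu=\la\eta,g\circ\pi h\ra=\la\eta,\pi g\circ\pi h\ra=\la\eta,\pi g\circ h\ra.
\]
By part 1, $Q\pi$ is diagonalisable on $E$ with eigenvalues in $\{0,\frac14,\frac58,1\}$. So assume that $g$ and $h$ are eigenvectors, with eigenvalues $\theta$ and $\theta'$. Then \eqref{fusion}, applied to $\eta$, $\pi g$ and $\pi h$, gives $\mu=(\theta+\theta')\mu$. If $\theta+\theta'=1$, then $\theta$ or $\theta'$ is $0$, and so $\pi g=0$ or $\pi h=0$. In every case, $\mu=0$.
\end{proof}

\subsection{Planes of type $3\A$}

Consider an affine plane all of whose lines have type $3\A$. If $a,b$ lie on a line $M$ and $x\notin M$, then $\la a\circ b,x\ra=130-\la U_M,x\ra$. The left side is symmetric in $a,b,x$, and the right side does not depend on the choice of $a,b\in M$. Hence
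\[
\Gm=\la U_M,x\ra\qquad(x\notin M)
\]
depends only on the plane. For distinct lines $M$ and $N$ through $a$, and $x\in N\setminus\{a\}$, we have $\la f_M(a),f_N(a)\ra=16\la f_M(a),x\ra$. Expanding, we obtain
\begin{equation}\label{meeting}
\la f_M(a),f_N(a)\ra=1404-16\Gm,\qquad\la U_M,U_N\ra=1080-4\Gm.
\end{equation}
For distinct parallel lines, $J_M=\la U_M,U_{M'}\ra$ depends only on their direction. Let $\bar J$ be the mean of the four values $J_M$.

\begin{lemma}\label{plane}
If $\Gm<88$, then $\bar J<894$.
\end{lemma}

\begin{proof}
Fix a line $P$, with parallels $P'$ and $P''$, and keep the notation of Lemma \ref{line}. Call the other nine lines \emph{transversals}. Let $y$ be the sum of the six points off $P$, let $\eta$ be the projection of $y$ onto the $(48,108)$-eigenspace in $W$, and let $\phi=\la\eta,\cdot\,\ra$. Then $\phi$ vanishes on $A_P$ and takes a constant value $\alpha$ on the points off $P$. Moreover, $|\eta|^2=\phi(y)=6\alpha$. If $M$ is a transversal through $a\in P$, then $\phi(f_M(a))=16\alpha$, and so $\phi(U_M)=-10\alpha$. Set $\beta=\phi(U_{P'})=\phi(U_{P''})$.

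\medskip\noindent\emph{Step 1: the value of $\alpha$.}
Let $w$ be the sum of the $U_M$ over all transversals, $J=J_P$, and $J'$ be the sum of the other three values $J_M$. Then
\[
Sy=24e+18y-2w,\qquad y\circ y=108y+12e-6U_{P'}-6U_{P''}-2w.
\]
We have $|e|^2=846$, $\la e,y\ra=234$, $|y|^2=1926$ and, by \eqref{meeting},
\begin{gather*}
\la e,w\ra=2430+18\Gm,\qquad\la y,w\ra=4860+36\Gm,\\
|w|^2=123930-216\Gm+6J'.
\end{gather*}
Hence
\begin{gather*}
|Sy|^2=1226016-5184\Gm+24J',\qquad\la Sy,y\ra=30564-72\Gm,\\
\la Ry,y\ra=720\Gm-9720-12J.
\end{gather*}
So the operator $\Omega=S(S-30)+4R$ satisfies $\la\Omega y,y\ra=270216-144\Gm+24J'-48J$.

On $W$, this operator is $1296$ times the projection defining $\eta$. The $S_3$-fixed part of $A_P$ has the orthogonal basis $U$, $e-\frac19U$. These are eigenvectors of $\Omega$ with eigenvalues $1080$ and $4536$. Their square lengths are $7290$ and $756$, and their inner products with $y$ are $6\Gm$ and $234-\frac23\Gm$. So they contribute $328536-1872\Gm+8\Gm^2$ to $\la\Omega y,y\ra$. The remainder is $1296|\eta|^2$, and therefore
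\begin{equation}\label{alpha}
324\alpha=J'-2J-\kappa,\qquad\mbox{where }\kappa=2430-72\Gm+\tfrac13\Gm^2.
\end{equation}

\noindent\emph{Step 2: we have $8\beta=(1053-\Gm)\alpha$.}
Let $M,N,O,O_1$ be the four lines through a point $x$, and omit the argument $x$ from $s$ and $f$. Directly from the multiplication rules,
\begin{equation}\label{ss}
s_M\circ s_N=8s_M+8s_N+2s_O+2s_{O_1}-\textstyle\sum U_{O'},
\end{equation}
where the sum is over the four lines which miss $x$ and are parallel to $O$ or $O_1$. Since $\sg_x$ is an automorphism sending $s_M$ to $s_M-\frac14f_M$,
\begin{equation}\label{ff}
f_M\circ f_N=4(f_M\circ s_N+s_M\circ f_N)-32Q_x(s_M\circ s_N).
\end{equation}
We apply $\phi$ to these identities, with $M$ and $N$ transversals.

First, let $x\in P$. Then $\phi(s_M\circ s_N)=56\alpha-2\beta$ by \eqref{ss}. Also, $\phi(f_M\circ f_N)=0$ and $\phi Q_x=\phi$. Now average \eqref{ff} over all choices. We find that
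\begin{equation}\label{means}
\phi(f_M(a)\circ n)=112\alpha-4\beta,\qquad\phi(U_M\circ n)=\beta-16\alpha
\end{equation}
on average over all transversals $M$ and points $n\notin P\cup M$, where $a=M\cap P$. The second formula follows from the first, because $\phi(a\circ n)=16\alpha$ and $\phi(s_M(a)\circ n)=28\alpha-\beta$.

Next, let $x\notin P$, say $M=\{a,x,m\}$ and $N=\{b,x,n\}$ with $a,b\in P$. We again average over all choices, so that \eqref{means} applies. Put $g=f_M(a)$ and $g'=f_N(b)$. Then $f_M=g+\frac94(a-x)$ and $f_N=g'+\frac94(b-x)$. We have
\begin{gather*}
\phi(x\circ x)=64\alpha,\qquad\phi(x\circ m)=18\alpha,\qquad\phi(x\circ U_M)=-70\alpha,\\
\phi(g\circ b)=256\alpha,\qquad\phi(g\circ x)=328\alpha,\qquad\phi(g\circ g')=0,
\end{gather*}
the last by Lemma \ref{line}(2). Therefore
\begin{align*}
\phi(f_M\circ f_N)&=\tfrac92(256-328)\alpha+\tfrac{81}{16}\cdot32\alpha=-162\alpha,\\
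\phi(f_M\circ s_N)&=256\alpha+(112\alpha-4\beta)-\tfrac94\cdot18\alpha=\tfrac{655}2\alpha-4\beta.
\end{align*}
By \eqref{ff}, $32\phi(Q_x(s_M\circ s_N))=2782\alpha-32\beta$.

On the other hand, take $O_1$ parallel to $P$, and let $O'$ be a parallel of $O$. By \eqref{ss},
\[
Q_x(s_M\circ s_N)=f_M+f_N+\tfrac14(f_O+f_{O_1})-2Q_xU_{O'}-2Q_xU_P.
\]
Here $\phi$ takes the value $\frac{55}4\alpha$ on each of $f_M,f_N,f_O$, and $\frac{27}4\alpha-\beta$ on $f_{O_1}$. By \eqref{adjoint}, \eqref{means} and $R\eta=108\eta$,
\[
16\phi(Q_xU_{O'})=\beta-16\alpha-\tfrac14\Gm\alpha,\qquad16\phi(Q_xU_P)=\beta+108\alpha-\tfrac14\Gm\alpha.
\]
So $32\phi(Q_x(s_M\circ s_N))=676\alpha-16\beta+2\Gm\alpha$. Comparing the two values proves the claim.

\medskip\noindent\emph{Step 3: conclusion.}
Let $a\in P$ and $q=|Q_aU_{P'}|^2$. By \eqref{adjoint},
\[
270\Gm=\la U_{P'},a\circ U_{P'}\ra=\tfrac14\Gm^2+16q+7290-J.
\]
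In particular, $\Gm\geq0$ by Lemma \ref{positive}(1). Since $\beta=\la\eta,Q_aU_{P'}\ra$, we have $\beta^2\leq6\alpha q$, and Step 2 gives $(1053-\Gm)^2\alpha\leq384q$. As $965^2>119\cdot7776$, this implies $119\cdot324\alpha\leq16q$. Substituting \eqref{alpha} and averaging over the four directions of $P$, we get
\[
0\leq118(\bar J-\kappa)\leq\tfrac1{12}\Gm^2+198\Gm-4860.
\]
The right side is negative for $0\leq\Gm\leq24$, so $24<\Gm<88$. The resulting upper bound for $\bar J$ is convex in $\Gm$, and it is less than $894$ at both $\Gm=24$ and $\Gm=88$.
\end{proof}

\subsection{Bounding the dimension}

We use the affine Ramsey theorem \cite{glr}: for any $2$-colouring of the $k$-dimensional affine subspaces of $\FF_3^d$, with $k$ fixed and $d$ large, there is a large affine subspace in which they all have the same colour.

\begin{proof}[Proof of Proposition \ref{affine}]
Suppose that the dimension $d$ is large. By the affine Ramsey theorem, we may assume that all lines have the same type.

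If this is $3\C$ or $5\A$, let $\lm=\frac1{64}$ or $\frac3{128}$, respectively. Take a hyperplane $Y$, and two parallel hyperplanes which are swapped by the $\tau_y$, for $y\in Y$. The difference $v$ of their sums is non-zero, as the axes have Gram matrix with diagonal entries $1$ and all other entries $\lm$. Every $y\in Y$ acts on $v$ as $\frac1{32}$. Lemma \ref{positive}(4) gives $\frac1{32}|Y|\leq1+(|Y|-1)\lm$, and so $|Y|\leq125$.

So let the type be $3\A$. We may assume that $\Gm\geq88$ in all planes, or that $\Gm<88$ in all planes. In the first case, by \eqref{meeting}, the vectors $f_M(a)$ for the lines $M$ through $a$ have pairwise inner products at most $-4$. Their number is then bounded.

In the second case, extend the product to the complexification of $A$, and the form Hermitianly. For $v=x+iy$, Norton's inequality for $x$ and $y$ says that $|v\circ\bar v|^2\geq|v\circ v|^2$. Apply this to $v=\sum_u\chi(u)a_u$ and sum over all characters $\chi$ of $\FF_3^d$. Using translation invariance, we obtain
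\[
\sum_{u,w}\bigl(\la a_0\circ a_u,a_w\circ a_{u+w}\ra-\la a_0\circ a_{u+w},a_u\circ a_w\ra\bigr)\geq0.
\]
If $u$ and $w$ are independent, the first inner product is $1300-20\Gm+J_M$, where $M$ has direction $u$. The second is $2272-20\Gm$, by \eqref{meeting}. By Lemma \ref{plane}, the mean of these terms is less than $894-972$. The remaining terms are bounded, and they form a proportion $O(3^{-d})$ of the sum. This is a contradiction.
\end{proof}

\section{Nilpotent subgroups}\label{sec:nilpotent}

\subsection{Coprime action}

Let $q\leq5$ be a prime, let $\Sigma$ be a group of order at most $10$ acting on a finite $q$-group $P$, and let $R$ be a normal $q'$-subgroup of $\Sigma$. For a $\Sigma$-invariant section $V$ of $P$, put $\ell(V)=\log_q|V:C_V(R)|$. By coprime action, $\ell$ is additive on normal series and $\ell([V,R])=\ell(V)$.

\begin{lemma}\label{coprime}
Suppose that $\ell(Q)\leq m$ for every $\Sigma$-invariant subgroup $Q$ with $\ell(Q')=0$. Then $\ell(P)$ is bounded in terms of $m$.
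\end{lemma}

\begin{proof}
We may assume that $P=[P,R]$. Then $P$ centralises every section which is normal in $P\Sigma$ and has $\ell=0$. It also centralises every chief factor of $P\Sigma$ in $P$, and such a factor has $\ell\leq10$. So a normal subgroup $N\leq P$ of $P\Sigma$ lies in $Z_{2\ell(N)+1}(P)$. Let $j=2m+21$. If $\ell(\gamma_j(P))>m$, we can choose such an $N\leq\gamma_j(P)$ with $m<\ell(N)\leq m+10$. Then $N\leq Z_j(P)$, so $N$ is abelian, contrary to the hypothesis. Hence $\ell(\gamma_j(P))\leq m$, and $P$ has bounded class.

By induction on the class, $\ell(P')$ is bounded. So it suffices to bound $\ell(P)$ in terms of $m$ and $k=\ell(P')$, which we do by induction on $k$. We may again assume that $P=[P,R]$ and $k>0$. Choose a chief factor $M/N$ of $P\Sigma$ with $M\leq P'$, $\ell(P'/M)=0$ and $\ell(M/N)>0$. Then $\gamma_3(P)\leq M$ and $\gamma_4(P)\leq N$. So $P'/N$ is abelian, and it is the direct product of $M/N$ and $C_{P'/N}(R)$. Let $\lm\colon P'\to M/N$ be the projection.

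Suppose that we have a bilinear or trilinear map from an $\FF_q\Sigma$-module $V$ to $M/N$. If $\ell(V)$ is large, then the map vanishes on a submodule with large $\ell$. Indeed, let it vanish on a submodule $V_0\leq[V,R]$ of bounded dimension. Its vanishing on $V_0+\la v^\Sigma\ra$ amounts to boundedly many equations in $v$, of degree at most $3$ and without constant term. By the Chevalley--Warning theorem, these have a non-zero solution in a complement of $V_0$ in $[V,R]$.

Assume that $\ell(P)$ is large, and apply this to $\lm([x,y,z])$ on $P/\Phi(P)$. Taking the preimage, we get an invariant subgroup $P_1$ with $\ell(P_1)$ large and $\gamma_3(P_1)\leq N$. (If $\ell(P/\Phi(P))$ is small, take $P_1=\Phi(P)$.) Now $\lm([x,y])$ is bilinear on $P_1/\Phi(P_1)$, and in the same way we get $P_2$ with $\ell(P_2)$ large and $\lm(P_2')=1$. Then $\ell(P_2')\leq\ell(N)<k$, contrary to the inductive hypothesis.
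\end{proof}

\subsection{Subgroups normalised by axes}

\begin{proposition}\label{nilpotent}
Let $G$ be the Miyamoto group of a finite closed set containing an axis $a$, and let $t=\tau_a$.
\begin{enumerate}
\item[$1.$] If $t$ normalises a nilpotent subgroup $P\leq G$ of odd order, then $|P:C_P(t)|$ is bounded.
\item[$2.$] Let $c$ be an odd partner of $a$ in this set, and $\rho=\tau_a\tau_c$. If $\Sigma=\la\tau_a,\tau_c\ra$ normalises a $2$-subgroup $P\leq G$, then $|P:C_P(\rho)|$ is bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Every commutator $[x,t]=t^xt$ has order at most $6$. So we may assume that $P$ is a $q$-group with $q\in\{3,5\}$. By Lemma \ref{coprime}, it suffices to bound $|Q/Q'|$ when $Q=[Q,t]$ and $t$ centralises $Q'$. Then $Q'$ is central in $Q\la t\ra$, and $Q/Q'$ is inverted by $t$, so it is elementary abelian. If $Q'$ fixes $a$, then $Y=a^Q$ is an affine set indexed by $Q/Q'$, and Proposition \ref{affine} applies.

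So suppose that $z\in Q'$ moves $a$. Then $y^z\neq y$ and $\tau_{y^z}=\tau_y$ for all $y\in Y$. Let $y,w\in Y$ be odd partners. The orbits of $w$ and $y^z$ under $\la\tau_{y^z},\tau_w\ra$ are different, and each has at least three elements. So $y^z,w$ has type $6\A$, and $y,y^z$ and $w,w^z$ are opposite pairs in this algebra. They therefore have the same third idempotent. For $y,d\in Y$, the product $\tau_y\tau_d$ has odd order, so $y^d$ is $y$ or an odd partner of $y$. Since the $\tau_d$ generate $Q\la t\ra$, the set $Y$ is connected by odd pairs. Thus the pairs $a,a^z$ and $a^z,a^{z^2}$ have the same third idempotent. This forces $a^{z^2}=a$, which is impossible as $z$ has odd order.

\medskip
2. Let $\rho$ have order $p$. By Lemma \ref{coprime}, it suffices to bound $|Q/Z|$ when $Q=[Q,\rho]$ is $\Sigma$-invariant and $Z=Q'=C_Q(\rho)$. The abelian group $Q/Z$ is generated by commutators with $\tau_a$ and $\tau_c$, so it has exponent at most $4$. Replacing $Q$ by the preimage of $\Omega_1(Q/Z)$, we may assume that $V=Q/Z$ is elementary abelian. Suppose that $V$ is large.

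Let $Y_0=a^Q$ and $Y_1=c^Q$. These sets are conjugate under $\Sigma$. Partition $Y_0$ into \emph{fibres} according to the image of $\tau_y$ in $Q\Sigma/Z$. There are $|V:C_V(t)|\geq|V|^{1/2}$ fibres, all of the same size. For $y\in Y_0$ and $w\in Y_1$, the element $\tau_y\tau_w$ has order $p$ modulo $Z$. It follows that axes $y$ from different fibres give different axes $c^y$. All pairs in $Y_0$ have type $2\A$, $2\B$, $4\A$ or $4\B$. By Proposition \ref{commuting} and Ramsey's theorem, $Y_0$ contains a large clique $y_1,\dots,y_m$ of type $4\A$ or $4\B$. The images of the $\tau_{y_i}$ commute modulo $Z$, so $y_1^{y_2}$ is a second axis in the fibre of $y_1$. Thus the fibres are not singletons.

Fix a fibre $F$ and $w\in Y_1$. As $y$ runs through $F$, the elements $\tau_y\tau_w$ lie in one coset of $Z$. Elements of order $p$ in $Q\Sigma$ centralise $Z$, by Sylow's theorem, so all these $\tau_y\tau_w$ have the same $p$-part. This $p$-part and $w$ determine any odd partner of $w$ in $F$, so there is at most one. Every other $y\in F$ has type $6\A$ with $w$. In that algebra, the axis opposite to $y$ lies in $F$ and has type $3\A$ with $w$.

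We draw two conclusions. First, every pair in $Y_0\times Y_1$ has type $3\A$ or $6\A$, and so inner product at least $5$. Second, choosing $w$ to be an odd partner of $y_1$, we see that $y_1,y_1^{y_2}$ has type $2\A$. So our clique has type $4\B$, with inner products $4$. This clique and its conjugate in $Y_1$ contradict Lemma \ref{positive}(3).
\end{proof}

\section{Composition factors}\label{sec:factors}

In this section, $X$ is a finite transitive closed set and $G=G(X)$. So $G$ is generated by the conjugacy class of $t=\tau_a$, for any $a\in X$.

\subsection{Bounded composition factors}

We begin with two lemmas on groups generated by elements of small support. Arguments of this kind are familiar from the theory of finitary groups.

\begin{lemma}\label{perm}
Let $H$ be a finite transitive permutation group generated by elements moving at most $k$ points. If its non-abelian composition factors have order at most $m$, then its degree is bounded in terms of $k$ and $m$.
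\end{lemma}

\begin{proof}
Take a system of maximal proper blocks. Some generator moves a block, so the blocks have size at most $k$. The group induced on the blocks is primitive, with minimal degree at most $k$. By Jordan's theorem \cite[Section 3.3]{dm}, it has bounded degree or contains the alternating group.
\end{proof}

\begin{lemma}\label{linear}
Let $H\neq1$ be an irreducible linear group on a finite vector space $V$, generated by elements $g$ with $|[V,g]|\leq k$. If its non-abelian composition factors have order at most $m$, then $|V|$ is bounded in terms of $k$ and $m$.
\end{lemma}

\begin{proof}
If $H$ is imprimitive, then some generator moves a summand, so the summands are bounded. Each generator moves boundedly many of them, and Lemma \ref{perm} applies.

So let $H$ be primitive. Call $g\in H$ \emph{small} if $|[V,g]|$ is bounded; a commutator with a small element is small. It suffices to find $N\trianglelefteq H$ and a small element $1\neq g\in N$ such that $N_0=\la g^N\ra$ has bounded order. Indeed, $V$ is a homogeneous $N$-module, and so $V=[V,N_0]$ is then bounded.

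If $H$ is abelian, take a generator. Otherwise, let $N$ be minimal among the non-central normal subgroups. Taking a commutator with a generator, we find a small element $1\neq g\in N$. If $g\in Z(N)$, we are done. If not, and $N'<N$, then $N'$ is central and we replace $g$ by a non-trivial commutator $[g,y]$ with $y\in N$. If $N'=N$, then $N$ is a central product of quasisimple groups of bounded order, and we do the same with $y$ in one of these.
\end{proof}

\begin{proposition}\label{bounded}
If the non-abelian composition factors of $G$ have order at most $m$, then $|G|$, and hence $|X|$, is bounded in terms of $m$.
\end{proposition}

\begin{proof}
Let $G^0$ be generated by the rotations of the odd pairs in $X$. By the Baer--Suzuki theorem, $G/G^0$ is a $2$-group. As it is generated by one conjugacy class, $G=G^0\la t\ra$.

Let $L$ be a component of $G$ not centralised by $t$. By the Baer--Suzuki theorem, $t$ inverts a non-central element of odd order in $LL^t$. The elements obtained from different $\la t\ra$-orbits of components commute, and are independent modulo $Z(E(G))$. By Proposition \ref{nilpotent}(1), $t$ centralises all but boundedly many components. Together with Proposition \ref{nilpotent} for $F(G)$, this shows that
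\begin{equation}\label{fstar}
|F^*(G):C_{F^*(G)}(\rho)|\mbox{ is bounded for every rotation }\rho.
\end{equation}

Fix a chief series of $G$ through $F^*(G)$, and let $V$ be one of its factors in $F^*(G)$ on which $G^0$ acts non-trivially. If $V$ is non-abelian, it has boundedly many simple factors, by Lemma \ref{perm}. If $V$ is abelian, it is a sum of at most two irreducible $G^0$-modules, and Lemma \ref{linear} applies by \eqref{fstar}. So $V$ is bounded, and hence so is $G/C_G(V)$.

Some rotation acts non-trivially on $V$. By transitivity, there is therefore a constant $\varepsilon=\varepsilon(m)>0$ such that the odd part of $\tau_a\tau_b$ acts non-trivially on $V$ for at least $\varepsilon|X|^2$ pairs $a,b$. By \eqref{fstar}, each rotation acts non-trivially on boundedly many factors. So there are boundedly many such $V$. The subgroup $F$ of $G^0$ which centralises all the chief factors in $F^*(G)$ thus has bounded index in $G$. It is nilpotent, because $C_G(F^*(G))\leq F^*(G)$.

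By \eqref{fstar}, each rotation now has boundedly many conjugates. Choose boundedly many rotations which generate $G^0$ modulo $F$. Their normal closure $N$ is bounded, by Dietzmann's lemma. The group $G^0/N$ is nilpotent and is generated by elements of odd order. Hence $G=NO\la t\ra$, where $O$ is the odd part of $F$. By Proposition \ref{nilpotent}(1), $t$ has boundedly many conjugates, and Dietzmann's lemma bounds $|G|$.
\end{proof}

\subsection{Lifting from quotients}

Let $\bar G$ be a quotient of $G$, and $\bar t$ be the image of $t$.

\begin{lemma}\label{lift}
Let $\bar H\leq\bar G$ contain $\bar t$ and be generated by the $\bar H$-conjugates of $\bar t$. Then there is a transitive closed set $Y\subseteq X$ containing $a$ such that $G(Y)$ maps onto $\bar H$ with soluble kernel. In particular, if $\bar H$ is soluble, then it is bounded.
\end{lemma}

\begin{proof}
Let $H$ be minimal among the subgroups which contain $t$ and map onto $\bar H$. Then $H=\la t^H\ra=G(Y)$, where $Y=a^H$. The kernel has an odd number of Sylow $2$-subgroups, so $t$ normalises one of them. By the Frattini argument and minimality, this subgroup is normal in $H$. So the kernel is soluble by the Feit--Thompson theorem. The last claim follows from Proposition \ref{bounded}.
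\end{proof}

\begin{corollary}\label{sections}
If $\bar t$ normalises a nilpotent subgroup $P\leq\bar G$ of odd order, then $|P:C_P(\bar t)|$ is bounded. If $\bar t$ inverts an element $\rho\in\bar G$ of odd order and $\la\bar t,\rho\ra$ normalises a $2$-subgroup $P\leq\bar G$, then $|P:C_P(\rho)|$ is bounded.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lift} to $[P,\bar t]\la\bar t\ra$ and to $[P,\rho]\la\bar t,\rho\ra$.
\end{proof}

\subsection{Almost simple quotients}

\begin{proposition}\label{simple}
If $|G|$ is large, then $G$ maps onto $A_n$ or $S_n$ for some large $n$, with $t$ mapping to a transposition or a product of two disjoint transpositions.
\end{proposition}

\begin{proof}
By Proposition \ref{bounded}, $G$ has a chief factor $S^k$ with $S$ a large non-abelian simple group. If $k>1$, then some conjugate of $t$ moves a simple factor, and commutators with it show that all elements of $S$ have order at most $6$. By the classification, this holds for only finitely many $S$. So $k=1$, and $\bar G=G/C_G(S)$ is almost simple. For the rest of the proof, we write $t$ for $\bar t$.

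If $S=A_n$ and $t$ moves at least six points, then $t$ and a conjugate have a product of order divisible by $7$. This leaves the cases stated. So, by the classification, it remains to show that groups $S$ of Lie type, in characteristic $p$ say, are bounded.

\medskip\noindent\emph{Bounded rank.}
Suppose that we have a sequence of examples $S_i\la t_i\ra$ of bounded rank with $|S_i|\to\infty$. They have faithful representations of a common degree $d$ in their defining characteristics. Form an ultraproduct $S^*\la t\ra\leq\mathrm{GL}_d(\FF)$, and let $H$ be the Zariski closure of $S^*$. The subgroup $S^*\cap H^\circ$ has finite index and is defined by finitely many equations. It therefore comes from subgroups of bounded index in the $S_i$, and these cannot be proper for large $i$. So $H$ is connected. Since $(tt^h)^{60}=1$ for all $h\in H$, the characteristic polynomial of $tt^h$ is constant on $H$, and so $tt^h$ is unipotent. Hence, for some $i$, all products of two conjugates of $t_i$ in $S_i\la t_i\ra$ are $p$-elements. This contradicts the Baer--Suzuki theorem if $p=2$, and Glauberman's $Z^*$-theorem \cite{gl} if $p$ is odd.

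\medskip\noindent\emph{Large rank.}
Now $S$ is classical, with natural module $V$ of large dimension. We use the standard forms of involutory automorphisms \cite{as,bg}. The involution $t$ is induced by a semilinear map $g$ preserving the form, if any, up to scalars and field automorphisms, or else $S$ is linear and $t$ is induced by a polarity. Moreover, $V$ is a direct sum of subspaces of dimension at most $4$ which are $g$-invariant in the first case, and are non-degenerate and mutually orthogonal whenever there is a form or a polarity. Collect them into subspaces $V_i$ of dimension between $10$ and $30$. The quasisimple classical groups $L_i$ on the $V_i$ commute and are normalised by $t$.

As in the proof of Proposition \ref{bounded}, but using Corollary \ref{sections}, we see that $t$ centralises all but boundedly many $L_i$. So $t$ is induced by a linear map $g$, which is scalar on all but boundedly many $V_i$. As $g^2$ is scalar, these scalars agree up to sign. If both signs occurred many times, we could merge the $V_i$ in pairs with opposite signs and repeat the argument, reaching a contradiction. After scaling $g$, we thus have $V=V_0\oplus V_\infty$, where both summands are sums of some of the $V_i$, the dimension of $V_0$ is bounded, $g$ is not scalar on $V_0$, and $g$ is trivial on $V_\infty$.

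By the Baer--Suzuki theorem, $t$ inverts an element $\rho\neq1$ of odd order in the classical group on $V_0$. Choose a totally singular subspace $W\leq V_\infty$ of large dimension, taking $W=V_\infty$ in the linear case. The unipotent radical $P$ of the stabiliser of $W$ is normalised by $\la t,\rho\ra$, and it has an invariant section $\Hom(V_0,W)$. So both $C_P(t)$ and $C_P(\rho)$ have index at least $2^{\dim W}$ in $P$. Whether $p$ is odd or even, this contradicts Corollary \ref{sections}.
\end{proof}

\section{Wreath products}\label{sec:wreath}

\subsection{Symmetric quotients}

We say that a finite transitive closed set $X$ \emph{lies over} $S_n$ if we are given a surjection $G(X)\to S_n$ taking each $\tau_a$ to a transposition. Let $X_{ij}$ be the set of axes over $(i,j)$. Two of these \emph{fibres} are \emph{adjacent} if they share exactly one index, and \emph{disjoint} if they share none. Axes in adjacent fibres have type $3\A$, $3\C$ or $6\A$. If $a,b$ has type $6\A$, then the axis opposite to $b$ lies in the fibre of $b$ and has type $3\A$ with $a$. So every axis has an odd partner in every adjacent fibre.

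\begin{proposition}\label{wreath}
Let $X$ lie over $S_n$, and suppose that each axis has at most $d$ odd partners in each adjacent fibre. If $n$ is large in terms of $d$, then $X$ is of wreath type $(K,n)$, with $|K|$ bounded in terms of $d$.
\end{proposition}

\begin{proof}
Let $N$ be the common size of the fibres. By a \emph{star}, we mean a set of pairwise odd axes $a_i\in X_{1i}$, for distinct indices $i$.

\medskip\noindent\emph{Step 1: a large star contains a large $3\C$-clique, and its existence implies that $X$ contains a large $2\B$-clique.}
Put $b_{ij}=a_i^{a_j}=a_j^{a_i}$. Set aside one member $a$ of the star, and colour each pair $\{j,k\}$ of the other indices by the axis $a^{b_{jk}}$. This is an odd partner of $a_j$ in the fibre of $a$, so at most $d$ colours occur at each index. Hence there is a large set of indices on which the colour is a constant $a'$. (Choose a sequence of indices, each of which has one colour towards all later ones. At most $d$ of these colours occur, as they all occur at the last index.)

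Let $i,j,k$ be distinct indices in this set. The involutions of $b_{ij}$ and $b_{ik}$ both swap $a$ and $a'$. So the same is true for the involution of $b_{ij}^{b_{ik}}=b_{jk}^{a_i}$. This means that $(a^{a_i})^{b_{jk}}=(a')^{a_i}$. Writing $a_i'=a_i^{b_{jk}}$, we get $(a')^{a_i'}=(a')^{a_i}$. Both $a_i'$ and $a_i$ have type $3\A$ or $3\C$ with $a'$, as we see by applying the involutions of $b_{jk}$ and $b_{ij}$ to the pairs $a,a_i$ and $a,a_j$. So $(a_i')^{a'}=a_i^{a'}$, and $a_i'=a_i$. Thus $a_i,b_{jk}$ has type $2\A$ or $2\B$.

The value $\la a_i,b_{jk}\ra$ is symmetric in $i,j,k$. By Ramsey's theorem, we may assume that it is constant, and that the $a_i$ form a clique. Fix $i$. Lemma \ref{positive}(3), applied to the $a_j$ and the $b_{ij}$, excludes type $2\A$. So $a_kb_{ij}=0$ for distinct $i,j,k$. It follows that the $b_{jk}$ with disjoint pairs of indices form a $2\B$-clique.

Finally, suppose that the $a_i$ form a $3\A$-clique, and let $M_j=\{a_i,a_j,b_{ij}\}$. From $\la a_i\circ b_{ij},a_k\ra=0$, we get $\la U_{M_j},a_k\ra=78$. Hence
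\[
\la f_{M_j}(a_i),f_{M_k}(a_i)\ra=16\la f_{M_j}(a_i),a_k\ra=-468
\]
for $j\neq k$. This is impossible for a large set of vectors of square length $8748$.

\medskip\noindent\emph{Step 2: $N$ is bounded.}
Fix $a\in X_{12}$, and for $j>2$ choose an odd partner $b_j\in X_{1j}$. By Step 1, the $b_j$ contain no large $3\A$-clique. So we can find $m=2^{20}$ of them which all have the same type with $a$, and no two of which have type $3\A$. Let $x_j$ be $b_j$ minus the mean of $X_{1j}$. This mean has inner product $5+O(d/N)$ with each axis in an adjacent fibre. Hence
\[
\la x_j,x_j\ra\leq1024,\qquad\la x_j,x_k\ra\leq O(d/N)\quad(j\neq k),
\]
while, up to $O(d/N)$, the values $\la a,x_j\ra$ are all $8$ or all $-1$. The Cauchy--Schwarz inequality for $a$ and $\sum x_j$ gives $m^2(1-O(d/N))\leq2^{18}m$, which bounds $N$.

\medskip\noindent\emph{Step 3: there is a large star.}
Number the axes in each $X_{1j}$. By Step 2 and Ramsey's theorem, there is a large set of indices such that, for $j<k$ in this set, the inner product $g_{rs}$ of axis $r$ of $X_{1j}$ and axis $s$ of $X_{1k}$ depends only on $r$ and $s$. If some $g_{rr}\neq5$, we have a large star. Otherwise type $6\A$ occurs, so $g_{rs}=13$ for some $r,s$. Taking axis $r$ for the first half of the indices and axis $s$ for the second half, we contradict Lemma \ref{positive}(3).

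\medskip\noindent\emph{Step 4: axes in disjoint fibres have type $2\B$.}
Let $e$ be the mean of $X$. By transitivity, $(e,a)=(e,e)$ for all $a\in X$. By Steps 1 and 3, $X$ contains a $2\B$-clique whose size $m$ tends to infinity with $n$, and Bessel's inequality gives $(e,e)\leq1/m$. If one pair of disjoint fibres contains non-orthogonal axes, then all such pairs do. As inner products of axes are non-negative, we then have $(e,e)\geq1/(128N^2)$. This is a contradiction for large $n$.

\medskip\noindent\emph{Step 5: axes in adjacent fibres have type $3\C$.}
Suppose that $a\in X_{12}$ and $b\in X_{13}$ have type $6\A$, and let $z$ be the third idempotent of the opposite pairs. It lies in the subalgebra generated by $X_{12}$, and also in that generated by $X_{13}$. By Step 4, the involution of an axis in $X_{34}$ fixes $z$, so $z$ lies in the subalgebra generated by $X_{14}$. Then $z$ is annihilated by $X_{23}$. However, $a^b\in X_{23}$ and $(a^b,z)=\frac18$. So all pairs from adjacent fibres are odd.

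In particular, for $a\in X_{12}$, the map $x\mapsto a^x=x^a$ is a bijection from $X_{24}$ to $X_{14}$. Hence products of two involutions from $X_{24}$ act transitively on $X_{12}$, and they fix $X_{13}$ pointwise. So all pairs from adjacent fibres are conjugate, and by Step 1 they have type $3\C$.

\medskip\noindent\emph{Step 6: coordinates.}
What remains is a standard argument; compare Hall's characterisation of wreath products \cite{hall}. Choose one axis in each $X_{i,i+1}$. Their involutions satisfy the Coxeter relations, so they generate a copy of $S_n$. In it, the stabiliser of $1$ and $2$ fixes $K=X_{12}$ pointwise, by Step 4. For $k\in K$, we may therefore define $k_{ij}\in X_{ij}$ as the image of $k$ under any permutation sending $1,2$ to $i,j$. Define a product on $K$ by $k_{12}^{l_{23}}=(kl)_{13}$. Then
\begin{equation}\label{rule}
k_{ij}^{l_{jh}}=(kl)_{ih}
\end{equation}
for all distinct $i,j,h$. Since $k_{12}^{l_{23}}=l_{23}^{k_{12}}$, the product is cancellative on both sides. Applying the involution of $m_{34}$, which fixes $k_{12}$, to the defining equation gives $k(lm)=(kl)m$. So $K$ is a group. As involutions have order $2$, equation \eqref{rule} implies that $l_{ji}=(l^{-1})_{ij}$.

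Hence the involution of each axis acts on the adjacent and disjoint fibres just as in $W(K,n)$. It is a product of involutions from fibres adjacent to its own, so it also acts correctly on its own fibre.
\end{proof}

\begin{corollary}\label{solublekernel}
If $X$ lies over $S_n$ with soluble kernel and $n$ is large, then $X$ is of wreath type $(K,n)$.
\end{corollary}

\begin{proof}
An axis and its odd partners in one adjacent fibre have a transitive closure, which lies over $S_3$. Its Miyamoto group is soluble, so it is bounded by Proposition \ref{bounded}.
\end{proof}

\subsection{Proof of the main results}

\begin{lemma}\label{over}
If $X$ is a finite transitive closed set and $G(X)$ is large, then $X$ lies over $S_n$ for some large $n$.
\end{lemma}

\begin{proof}
By Proposition \ref{simple}, we only need to exclude the case where the $\tau_a$ map to double transpositions. The elements $(1,2)(j,k)$, for $j,k\geq3$, are then the transpositions of a subgroup $S_{n-2}$ of the quotient. By Lemma \ref{lift} and Corollary \ref{solublekernel}, there is a large $2\B$-clique of axes whose involutions map to elements of this form. None of these elements commutes with $(2,3)(4,5)$. So an axis over $(2,3)(4,5)$ is orthogonal to no member of the clique, contrary to Lemma \ref{positive}(2).
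\end{proof}

\begin{proof}[Proof of the theorem]
We first claim that every transitive closed set $Y$ lying over $S_3$ is bounded. Otherwise, by Lemma \ref{over}, $Y$ also lies over $S_m$ for some large $m$. Apply Lemma \ref{lift} to the image of $G(Y)$ in $S_3\times S_m$. We obtain a transitive closed set $Y_1$ which lies over $S_3$, and which lies over $S_m$ with soluble kernel. By Corollary \ref{solublekernel}, $Y_1$ is of wreath type, and so the involutions of all but a proportion $O(1/m)$ of its pairs commute. But two thirds of its pairs have non-commuting images in $S_3$. This proves the claim.

Now let $X$ be a finite transitive closed set. If $G(X)$ is bounded, then so is $X$. Otherwise, $X$ lies over $S_n$ for some large $n$, by Lemma \ref{over}. By the claim, the hypothesis of Proposition \ref{wreath} holds with an absolute constant $d$. Hence $X$ is of wreath type $(K,n)$ with $|K|$ bounded.
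\end{proof}

\begin{proof}[Proof of the corollary]
Each orbit $Y$ of $G(X)$ on $X$ is closed, and $G(Y)$ is normal in $G(X)$. Split $Y$ into orbits of $G(Y)$, and continue in this way. We end with a partition of $X$ into transitive closed sets $X_i$, where the $G(X_i)$ are subnormal in $G(X)$ and generate it.

By Wielandt's theorem on joins of subnormal subgroups, every composition factor of $G(X)$ is a composition factor of some $G(X_i)$. For wreath type $(K,n)$, the group $G(X_i)$ is a central extension of $W(K,n)/Z(W(K,n))$. So its non-abelian composition factors are $A_n$ or are involved in $K$. If $G(X)$ is soluble, then all the $G(X_i)$ are bounded. Finally, a soluble group generated by subnormal subgroups of Fitting height at most $h$ has Fitting height at most $h$.
\end{proof}

\end{document}
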